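\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZD}{\mathcal{Z}_D}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\hat{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\calclayout

\begin{document}

\title[Counting integral points on congruent number curves]
{A short proof of Chan's bound for integral points on congruent number curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan proved that for squarefree $D$ the curve $\E_D:y^2=x^3-D^2x$ has
$\ll(3.8)^{\rank\E_D(\Q)}$ integral points. We give a short proof of this theorem, and of her
bound for each coset of $2\E_D(\Q)$, using neither Roth's theorem nor bounds for spherical codes.
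Besides textbook facts on descent and heights, it needs only a comparison of volumes and one
explicit linear form in three square roots.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a squarefree positive integer, and let $r$ be the rank over $\Q$ of
\[\E_D:y^2=x^3-D^2x.\]
Our subject is the size of
\[\E_D(\Z)\coloneqq\left\{(x,y)\in\Z^2:y^2=x^3-D^2x\right\}.\]
All implied constants in this paper are absolute.

This set is finite by a theorem of Siegel~\cite{Siegel}, and a conjecture of
Lang~\cite[p.~140]{Lang} predicts a bound in terms of $r$ alone. For the curves $\E_D$, an estimate
$\#\E_D(\Z)\ll c^{\,r}$ follows from the work of Silverman~\cite{SilvermanSie} or of Hindry and
Silverman~\cite{HS}. Explicit values of $c$ came from Gross and Silverman~\cite{GS}, and then from
Chi, Lai and Tan~\cite{CLT}. Chan~\cite[Theorem~1.1]{Chan} lowered the base to $3.8$.
Choi~\cite{Choi} has since adapted her method to the quadratic twists of any elliptic curve over
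$\Q$, with base $4$. Both of these proofs rest on the Kabatiansky--Levenshtein bound for spherical
codes and on a quantitative form of Roth's theorem. We prove Chan's theorem without either, with the
slightly smaller base $\sqrt{14}=3.74\ldots$\,.

\begin{theorem}\label{thm:main}
For every squarefree positive integer $D$,
\[\#\E_D(\Z)\ll 14^{r/2}\leq(3.8)^r.\]
\end{theorem}

As in~\cite{Chan}, we count one coset of $2\E_D(\Q)$ at a time. Given $R\in\E_D(\Q)$, put
\[\ZD(R)\coloneqq\E_D(\Z)\cap(R+2\E_D(\Q)).\]

\begin{theorem}\label{thm:coset}
For all $D$ and $R$ we have $\#\ZD(R)\ll(3.5)^{r/2}$. Once $D$ exceeds an absolute constant,
\[\#\ZD(R)\leq3200\,(3.5)^{r/2}.\]
\end{theorem}

The $2$-torsion of $\E_D$ is rational, so there are $2^{r+2}$ cosets, and Theorem~\ref{thm:coset}
implies Theorem~\ref{thm:main}. It also implies the bound $\#\ZD(R)<30+(1.89)^{r+19r^{1/3}}$ for
large $D$ in~\cite[Theorem~1.2]{Chan}. Indeed, $\sqrt{3.5}<1.89$ and $3200<(1.89)^{19}$, which
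settles $r\geq1$, while $\E_D(\Q)$ has only four elements if $r=0$. We do not revisit the results
of~\cite{Chan} on special cosets or on averages over $D$; the latter were strengthened
in~\cite{ChanAvg}.

The proof has two steps. Measure an integral point by
\[X(P)\coloneqq\max\{x(P),D\}.\]
The first step shows that a coset has $\ll(3.5)^{r/2}$ integral points in \emph{any} range
$T\leq X(P)\leq T^{40}$. The reason is that differences of such points have canonical height at
least $\log T+O(1)$. Chan's packing argument uses the weaker bound $\log D+O(1)$. It therefore
needs the estimates of Kabatiansky--Levenshtein, Rankin and Shannon, and it stops just beyond
$x=D^2$, where a separate gap principle has to take over. With the stronger bound, a volume
argument based on Blichfeldt's inequality~\cite{Blichfeldt} works at every scale. The two
ingredients of this bound occur separately in~\cite[Lemmas~3.1 and~5.1]{Chan}, and a version without
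cosets, which loses $\log D$, is used in~\cite[Section~6]{Choi}. Grouping points by height before
packing them is standard; see~\cite{HV,Choi}.

The second step shows that the large points of a coset all lie in a single such range. If $x$ and
$x'$ belong to two of them, then the three numbers $\sqrt{(x+jD)(x'+jD)}$, $j\in\{-1,0,1\}$, are
integers. When $x'\geq x^{40}$ we write down an integer combination of these with absolute value
strictly between $0$ and $1$. This replaces the division of points by $4$ and the proof of Roth's
theorem over number fields in~\cite[Sections~6--8]{Chan}. The coefficients come from Rickert's
construction~\cite{Rickert} of Pad\'e approximations by residues. The idea of using one solution to
build approximations that bound all the others goes back to Thue, and was applied to simultaneous
Pell equations by Masser and Rickert~\cite{MR} and by Bennett~\cite{Bennett}. We need only a crude
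version, which we prove in full. In particular, a lower bound for the remainder takes the place of
the usual non-vanishing determinant.

The proof occupies Sections~\ref{sec:height}--\ref{sec:count}. Section~\ref{sec:more}, on which
nothing else depends, records two by-products: a bound of $26$ for the large points in a coset, and
the base $2.65$ if the Kabatiansky--Levenshtein bound is allowed.

\section{Height estimates}\label{sec:height}
Apart from the Mordell--Weil theorem, we use two standard facts. The first is
$2$-descent~\cite[Proposition~X.1.4]{AEC}: for each $j\in\{-1,0,1\}$ there is a homomorphism
\begin{equation}\label{eq:descent}
\E_D(\Q)/2\E_D(\Q)\longrightarrow\Q^*/(\Q^*)^2
\end{equation}
which sends $P$ to $x(P)+jD$ whenever this number is finite and non-zero.

The second concerns the canonical height $\h(P)\coloneqq\lim_k4^{-k}h(x(2^kP))$, where $h$ is the
absolute logarithmic Weil height. It extends to a positive definite quadratic form on
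$\E_D(\Q)\otimes\R\cong\R^r$, and on the fixed curve $\E_1$ the difference $\h(P)-h(x(P))$ is
bounded over $\Qbar$; see~\cite[Theorem~VIII.9.3, Proposition~VIII.9.6]{AEC}. As
in~\cite[Section~3]{Choi}, we transfer this comparison to $\E_D$. The isomorphism
$(x,y)\mapsto(x/D,y/D^{3/2})$ from $\E_D$ to $\E_1$ preserves $\h$, so uniformly in $D$,
\begin{equation}\label{eq:height}
\h(P)=h(x(P)/D)+O(1).
\end{equation}
Real points have $x\geq-D$, and hence
\begin{equation}\label{eq:upper}
\h(P)\leq\log X(P)+O(1)\qquad\text{for }P\in\E_D(\Z).
\end{equation}
For doubles the inequality goes the other way.

\begin{lemma}\label{lemma:double}
If $Q\in2\E_D(\Q)\setminus\{\OO\}$, then $x(Q)\geq D$ and $\h(Q)\geq\log x(Q)+O(1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:descent}, each $x(Q)+jD$ is the square of a rational number, so $x(Q)\geq D$. Write
$x(Q)/D=a/b$ with $a,b$ coprime positive integers. Then $Dab$ and $D(a+b)b$ are squares. Since $D$
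is squarefree, a prime dividing $D$ but not $b$ would divide both $a$ and $a+b$, which is
impossible. Thus $D\mid b$, so $a\geq x(Q)$. Now apply~\eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lemma:sep}
If $P,P'\in\ZD(R)$ and $x(P)\neq x(P')$, then
\[\h(P-P')\geq\log\min\{X(P),X(P')\}+O(1).\]
\end{lemma}
\begin{proof}
Write $x=x(P)$ and $x'=x(P')$, and assume $x<x'$. Both $P-P'$ and $P+P'$ lie in
$2\E_D(\Q)\setminus\{\OO\}$. By Lemma~\ref{lemma:double} we have $x(P\pm P')\geq D$, and it suffices
to show that $x(P-P')\geq X(P)/4$. This is clear if $x\leq D$, so let $x>D$. By the addition
formula, the sum and the product of the two numbers $x(P\pm P')$ are
\[\frac{2(x+x')(xx'-D^2)}{(x-x')^2}\qquad\text{and}\qquad\frac{(xx'+D^2)^2}{(x-x')^2}.\]
Dividing one by the other gives
\[\frac1{x(P-P')}<\frac1{x(P-P')}+\frac1{x(P+P')}\leq\frac{2(x+x')}{xx'}<\frac4x.\qedhere\]
\end{proof}

\section{Bounding points of comparable height via volumes}\label{sec:pack}
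The first step of the proof is the following estimate.

\begin{lemma}\label{lemma:range}
There is an absolute constant $T_0$ such that, for all $D$, all $R$ and all $T\geq T_0$,
\[\#\{P\in\ZD(R):T\leq X(P)\leq T^{40}\}\leq1600\,(3.5)^{r/2}.\]
\end{lemma}
\begin{proof}
The set is stable under $P\mapsto-P$. Since $(1.1)^{40}>40$, the interval $[T,T^{40}]$ is covered by
$40$ intervals $[U,U^{1.1}]$ with $U\geq T$. It is therefore enough to show that
\[V\coloneqq\{P\in\ZD(R):y(P)\geq0,\ U\leq X(P)\leq U^{1.1}\}\]
has at most $20\,(3.5)^{r/2}$ elements. Give $\E_D(\Q)\otimes\R$ the Euclidean norm with
$\|P\|^2=2.25\,\h(P)/\log U$. If $T_0$ is large enough, then~\eqref{eq:upper} and
Lemma~\ref{lemma:sep} give
\[\|P\|^2\leq2.5\quad\text{and}\quad\|P-P'\|^2>2.2\qquad\text{for distinct }P,P'\in V.\]
In particular $\#V\leq1$ if $r=0$, so assume $r\geq1$.

If distinct points $P_1,\dots,P_k\in V$, with $k\geq2$, lie within distance $1$ of a vector $z$, then
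\[2.2\binom k2<\sum_{i<j}\|P_i-P_j\|^2
=k\sum_i\|P_i-z\|^2-\Big\|\sum_i(P_i-z)\Big\|^2\leq k^2,\]
so $k\leq10$. Hence no vector belongs to more than $10$ of the sets
\[\{P+w:\|w\|\leq1,\ \langle P,w\rangle\leq0\},\qquad P\in V.\]
Each of these has at least half the volume of the unit ball, and lies in the ball of radius
$\sqrt{3.5}$ about the origin. Comparing volumes, $\frac12\#V\leq10\,(3.5)^{r/2}$.
\end{proof}

\section{Confining large points via Pad\'e approximations}\label{sec:pade}
The second step is to show that one large point bounds all the other points of its coset.

\begin{lemma}\label{lemma:large}
Let $P,P'\in\ZD(R)$. If $x(P)\geq\max\{D,2^{13}\}^{40}$, then $x(P')<x(P)^{40}$.
\end{lemma}

We begin by constructing a linear form whose size is known from both sides. Put $C\coloneqq2^{11}$.

\begin{lemma}\label{lemma:form}
For any integers $x\geq2D$ and $n\geq1$ there are integers $A_{-1},A_0,A_1$ with
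$|A_j|\leq C^nx^{n-1}$ such that $S\coloneqq\sum_jA_j\sqrt{x+jD}$ satisfies
\[C^{-n}x^{\frac12-2n}\leq|S|\leq(CD^3)^nx^{\frac12-2n}.\]
\end{lemma}
\begin{proof}
The numbers $b_k\coloneqq\binom{n-1/2}{k}$ are non-zero, and
\[\sum_{k\geq0}b_ks^k=(1+s)^n\sum_{k\geq0}\binom{2k}{k}\left(-\frac s4\right)^k.\]
Hence $4^kb_k\in\Z$ and $4^{-k}\leq|b_k|\leq2^n$.

Let $f(t)\coloneqq(x+Dt)^{n-1/2}$ for $|t|<2$, and define $A_j$ by
\[A_j\sqrt{x+jD}=8^n\Res_{t=j}\frac{f(t)}{(t^3-t)^n}.\]
Substituting $t=j+s$ gives $t^3-t=s(u+s)(v+s)$, where $(u,v)$ is $(-1,-2)$, $(1,-1)$, $(1,2)$ for
$j=-1,0,1$ respectively. By the binomial theorem,
\[A_j=8^n\sum_{k+l+m=n-1}b_k\binom{-n}{l}\binom{-n}{m}\frac{D^k(x+jD)^{l+m}}{u^{n+l}v^{n+m}}.\]
The denominator of each summand divides $2^{2k+n+m}$, which divides $8^n$, so $A_j\in\Z$. There are
at most $n^2\leq4^n$ summands, each of absolute value at most
$2^n\cdot4^n\cdot4^n\cdot(2x)^{n-1}$. Thus $|A_j|\leq C^nx^{n-1}$.

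To evaluate $S$, let $g$ be the real polynomial of degree less than $3n$ such that $f-g$ vanishes to
order at least $n$ at each of $-1,0,1$. Replacing $f$ by $g$ does not change the three residues, so
their sum is the coefficient of $t^{3n-1}$ in $g$. By Rolle's theorem, $(f-g)^{(3n-1)}$ vanishes at
some $\xi\in[-1,1]$. Therefore
\[S=8^n\frac{f^{(3n-1)}(\xi)}{(3n-1)!}=8^n\,b_{3n-1}\,D^{3n-1}(x+D\xi)^{\frac12-2n}.\]
Both bounds for $|S|$ now follow from $64^{-n}\leq|b_{3n-1}|\leq2^n$ and
$x/2\leq x+D\xi\leq2x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:large}]
Put $x=x(P)$ and $x'=x(P')$, and suppose that $x'\geq x^{40}$. Then $\sqrt{xx'}=x^{\mu}$ with
$\mu>20$. The interval $[\mu/1.8,\,\mu/1.6)$ has length $5\mu/72>1$, so some positive integer $n$
satisfies
\[1.6\,n<\mu\leq1.8\,n.\]
Take $A_j$ and $S$ from Lemma~\ref{lemma:form}. By~\eqref{eq:descent}, each of the integers
$(x+jD)(x'+jD)$ is a square, so
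\[\Lambda\coloneqq\sum_jA_j\sqrt{(x+jD)(x'+jD)}\in\Z.\]
The hypothesis on $x$ gives $3CD^3\leq x^{0.1}$. Since
$|\sqrt{x'\pm D}-\sqrt{x'}|\leq D/\sqrt{x'}$, we have
\[\big|\Lambda-S\sqrt{x'}\big|\leq2C^nx^{n-1}\sqrt{2x}\,\frac{D}{\sqrt{x'}}
\leq x^{1.1n-\mu}<x^{-n/2}.\]
On the other hand, the bounds for $|S|$ give
\[x^{-n/2}<x^{\mu-2.1n}\leq\big|S\sqrt{x'}\big|\leq x^{\mu-1.9n}\leq x^{-0.1n}<\tfrac12.\]
Hence $0<|\Lambda|<1$, a contradiction.
\end{proof}

\section{Counting the points in a coset}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Let $B_0\coloneqq\max\{T_0,2^{13}\}$ and $B\coloneqq\max\{D,B_0\}$. If $D\geq B_0$, no integral point
has $X(P)<B$. If $D<B_0$, such points have $|x(P)|<B_0$, so there are $O(1)$ of them.

By Lemma~\ref{lemma:range}, at most $1600\,(3.5)^{r/2}$ points of $\ZD(R)$ have
$B\leq X(P)\leq B^{40}$. If any points remain, let $x_1>B^{40}$ be the least of their
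$x$-coordinates. By Lemma~\ref{lemma:large} they all satisfy $x_1\leq X(P)<x_1^{40}$, so by
Lemma~\ref{lemma:range} there are again at most $1600\,(3.5)^{r/2}$ of them.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Two refinements}\label{sec:more}
\subsection{Large points}
Chan~\cite[Theorem~1.3(1), Section~8]{Chan} shows that, for large $D$, at most $30$ points of
$\ZD(R)$ have $x(P)>D^{2.00306}$. We had no need for this, but it also follows from
Lemma~\ref{lemma:large}.

\begin{theorem}
For all sufficiently large $D$ and all $R$, at most $26$ points of $\ZD(R)$ have $x(P)>D^{2.003}$.
\end{theorem}
\begin{proof}
Let $x<x'$ be the $x$-coordinates of two such points, and let $F(t)\coloneqq\sqrt{(x+t)(x'+t)}$.
By~\eqref{eq:descent}, $F(D)-2F(0)+F(-D)$ is an integer. For some $|\xi|\leq D$ it equals
\[D^2F''(\xi)=-\frac{D^2(x'-x)^2}{4F(\xi)^3}\neq0.\]
As $F(\xi)\geq\frac12\sqrt{xx'}$, we obtain $x'\geq x^3/(4D^4)$, which is the gap principle
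of~\cite[Section~5]{Chan}.

Suppose there are fourteen $x$-coordinates $x_1<\dots<x_{14}$, and put $z_i\coloneqq x_i/(2D^2)$.
Then $z_{i+1}\geq z_i^3$ and $z_1>\frac12D^{0.003}$. Since $3^9\cdot0.003>59$, for large $D$ we have
$x_{10}>D^{40}$, and so $z_{10}>x_{10}^{1/2}$. Then $x_{14}\geq z_{10}^{81}>x_{10}^{40}$, contrary to
Lemma~\ref{lemma:large}.
\end{proof}

\subsection{A smaller base}
Let $A(d,\theta)$ be the largest number of unit vectors in $\R^d$ with pairwise angles at least
$\theta$. Kabatiansky and Levenshtein~\cite{KL} proved that, for $0<\theta<\pi/2$,
\begin{equation}\label{eq:KL}
\limsup_{d\to\infty}\frac{\log A(d,\theta)}{d}\leq(1+N)\log(1+N)-N\log N,
\qquad N\coloneqq\frac{1-\sin\theta}{2\sin\theta}.
\end{equation}
This can be used in place of the volume argument.

\begin{theorem}
For every squarefree positive integer $D$, we have $\#\E_D(\Z)\ll(2.65)^r$.
\end{theorem}
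\begin{proof}
At $\theta=\pi/3$ the right side of~\eqref{eq:KL} is $0.278\ldots<\log1.325$. By continuity we can
fix $\theta<\pi/3$ with $A(r+1,\theta)\ll(1.325)^r$, and then $\eta>1$ with
$\eta^{-1/2}>2\sin(\theta/2)$. In the proof of Lemma~\ref{lemma:range}, cover $[T,T^{40}]$ by $O(1)$
intervals $[U,U^{\eta}]$ instead. After enlarging $T_0$ and rescaling the norm, \eqref{eq:upper} and
Lemma~\ref{lemma:sep} give $\|P\|\leq1$ and $\|P-P'\|\geq2\sin(\theta/2)$ for distinct $P,P'\in V$.
As in~\cite[Section~4]{Chan}, lift $V$ to the unit sphere of $\R^{r+1}$ by
$P\mapsto(P,\sqrt{1-\|P\|^2})$. Distances do not decrease, so $\#V\leq A(r+1,\theta)$. The argument
of Section~\ref{sec:count} now gives $\#\ZD(R)\ll(1.325)^r$, and we sum over the $2^{r+2}$ cosets.
\end{proof}

\end{document}
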